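# Drawing Random and Bounded-Degree Graphs on Few Planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The plane cover number $\rho^2_3(G)$ is the least number of planes that contain a crossing-free straight-line drawing of a graph $G$ in 3-space. We determine it asymptotically for almost all graphs, and we describe its growth for graphs of bounded degree.

- Every $n$-vertex graph can be drawn on $n(\chi(G)+3)/4$ planes. This is asymptotically optimal for the random graph $G(n,p)$ whenever $np\gg\log^2 n$ and $p$ is bounded away from 1. In particular, almost every graph has plane cover number $(1+o(1))\,n^2/(8\log_2 n)$.
- For fixed $\Delta\ge3$, the largest plane cover number of a graph of maximum degree $\Delta$ is $n^{1-\Theta(1/\Delta)}$. Almost all cubic graphs need $n^{1/4-o(1)}$ planes.
- RAC graphs can need polynomially many planes, and the plane cover number is NP-hard to approximate within a factor of $n^{1-\varepsilon}$.

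## 1 Introduction

Points in general position in 3-space carry a crossing-free drawing of any graph, but then no plane holds more than three edges. Degenerate point sets let many edges share a plane, at the risk of creating crossings. How much can be gained in this way? Chaplick, Fleszar, Lipp, Ravsky, Verbitsky, and Wolff [11] introduced the following parameter to measure it.

**Definition 1.** A *drawing* of a graph maps the vertices to distinct points of $\mathbb R^3$ and the edges to segments, so that no edge meets a vertex or another edge in its interior. The *plane cover number* $\rho^2_3(G)$ is the minimum number of planes whose union contains a drawing of $G$.

**Related work.** Chaplick et al. [11] showed that $\rho^2_3(K_{a,b})=\lceil a/2\rceil$ for $a\le b$ and that $\rho^2_3(K_n)=\Theta(n^2)$. They also bounded $\rho^2_3$ in terms of the track number. They asked how $\rho^2_3$ grows for graphs of bounded degree, and whether it is bounded for 1-planar graphs and for RAC graphs. (The latter have straight-line drawings in the plane with only right-angle crossings.) For 1-planar graphs the answer is yes, since their track number is bounded [14]. Later work treated graphs on two planes [9] and NP-hardness [12], and left the approximability of $\rho^2_3$ open.

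A generic projection shows that $\rho^2_3$ is at least the geometric thickness. A counting argument of Barát, Matoušek, and Wood [5] therefore gives the lower bound $n^{1/2-4/\Delta-o(1)}$ for some $\Delta$-regular graphs with $\Delta\ge9$. This stays below $\sqrt n$. The route also says nothing about cubic graphs, whose geometric thickness is at most 2 [15].

**Our contribution.** Our main result determines the plane cover number of a typical graph (Theorem 3): over almost the entire range of densities,
$$\rho^2_3(G)=\left(\tfrac14+o(1)\right)n\,\chi(G)$$
for almost all $G$. The upper bound holds for every graph and comes from a drawing on a hyperboloid (Theorem 1). The lower bound follows from a structure theorem for all drawings of a random graph (Theorem 2). After a few edges are discarded, a plane with many edges contains essentially two stars whose leaves lie on a common line.

We then turn to bounded degree. A sublinear number of planes always suffices (Theorem 4), and almost all regular graphs need polynomially many (Theorems 5 and 6). The exponents in both bounds are $1-\Theta(1/\Delta)$, but their constants do not match. The same count answers the question on RAC graphs in the negative (Corollary 2). Two geometric lemmas are proved in Appendix A.

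**Remark on the computational complexity.** Let $H$ consist of two copies of an $n$-vertex graph $G$ and all edges between the copies. Theorem 1 gives $\rho^2_3(H)\le3n\chi(G)$. The vertices in one plane induce a planar graph. Hence there are at most $4\alpha(G)$ of them, where $\alpha$ is the independence number, and so $\rho^2_3(H)\ge n^2/(12\alpha(G))$. For every $\varepsilon>0$, it is NP-hard to distinguish $\chi(G)\le n^\varepsilon$ from $\alpha(G)\le n^\varepsilon$ [18, 24]. Thus it is NP-hard to approximate $\rho^2_3$ within a factor of $n^{1-\varepsilon}$, for every $\varepsilon>0$.

**Notation and tools.** We write $n$ and $m$ for the numbers of vertices and edges, and $L=\ln n$. "With high probability" (w.h.p.) means with probability $1-o(1)$. Besides Chernoff bounds and the local lemma [3], we use the following facts; see [21] for the last two.

- *Szemerédi–Trotter* [23]. There are $O(a^{2/3}b^{2/3}+a+b)$ incidences between $a$ points and $b$ lines of the real projective plane. Hence, for $a\ge2$, only $O(n^2/a^3+n/a)$ lines contain at least $a$ of $n$ given points in $\mathbb R^3$.
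- *Beck* [6]. There is $c_0>0$ such that $s$ coplanar points, at most $s-b$ of which are collinear, span at least $c_0sb$ lines.
- *Crossing lemma.* A graph with $s$ vertices and $e\ge4s$ edges, drawn in the plane, has $\Omega(e^3/s^2)$ crossings.
- *Warren's bound.* For $N\ge\nu$, any $N$ real polynomials of bounded degree in $\nu$ variables have $O(N/\nu)^\nu$ sign patterns.

## 2 The Plane Cover Number of General Graphs

### 2.1 Placing Edges on Few Planes

Like Pach, Thiele, and Tóth [22], we put each color class on a line. We use one ruling of a hyperboloid for these lines, and the other ruling to pair up the vertices.

**Theorem 1.** *Every graph $G$ satisfies $\rho^2_3(G)\le n(\chi(G)+3)/4$.*

*Proof.* We may assume that $\chi=\chi(G)\ge2$. Let $V_1,\dots,V_{2r}$ be the color classes, with an empty class added if $\chi$ is odd, and let their sizes be $n_1\ge\dots\ge n_{2r}$. For $s\ne t$, put
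$$f(s,t)=\frac{(1,s,st)}{t-s}=\frac{(1,s,s^2)}{t-s}+(0,0,s)=\frac{(1,t,t^2)}{t-s}-(0,1,t).$$
Thus $f(s,\cdot)$ runs on a line $\ell_s$, and $f(\cdot,t)$ runs on a line $g_t$.

Choose reals $s_1<\dots<s_{2r}$ and sets $T_j\subset(s_{2j-1},s_{2j})$ with $|T_j|=n_{2j-1}$, so that all these numbers are algebraically independent. Place the vertices of $V_i$ at distinct points $f(s_i,t)$ with $t\in T_{\lceil i/2\rceil}$. Each $t$ is used at most twice. We call two vertices with the same $t$ *twins*.

We first determine the degeneracies. After a fixed linear change, the homogeneous coordinates of $f(s,t)$ are $(1,s,t,st)$. Take three or four vertices, no three in one class, and view them as the edges of a bipartite graph between $s$-values and $t$-values. This graph is a 4-cycle or a disjoint union of paths. Lay it around the 4-cycle $K_{2,2}$, respecting the sides and starting with the paths of even length. This can be done without using an edge twice, unless the graph consists of two paths of length 2 with centers on different sides.

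Such a layout substitutes zeros and ones for the parameters. It turns the coordinate vectors into distinct members of the basis $\{(1,s,t,st):s,t\in\{0,1\}\}$. By algebraic independence, the original vectors are linearly independent too. Hence:

- three collinear vertices belong to one class;
- four coplanar vertices include three from one class, or consist of two vertices $a,a'\in V_i$ and twins $v,v'\notin V_i$.

So no edge passes through a vertex, and a crossing can only involve edges $av$ and $a'v'$ as in the last case. Say $v\in V_{2j-1}$ and $v'\in V_{2j}$, with common value $t$. Since $s_i\notin[s_{2j-1},s_{2j}]$, we have
$$\frac1{t-s_{2j}}<\frac1{t-s_i}<\frac1{t-s_{2j-1}}.$$
Thus $\ell_{s_i}$ meets $g_t$ strictly between $v$ and $v'$. The two edges lie on opposite sides of $\ell_{s_i}$ and do not cross.

For every $j$, every $t\in T_j$, and every $i\le2j-2$, take the plane spanned by $\ell_{s_i}$ and $g_t$. For the $n_{2j}$ values $t$ used by $V_{2j}$, also take the plane spanned by $\ell_{s_{2j-1}}$ and $g_t$. These planes cover the drawing. As the $n_i$ are non-increasing, their number is at most
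$$\sum_j\big((2j-2)n_{2j-1}+n_{2j}\big)\le\sum_i\frac i2\,n_i+\frac n2\le\frac{n(\chi+1)}4+\frac n2.\qquad\square$$

### 2.2 Coplanar Edges in Drawings of Random Graphs

Let $Y$ be a set of at most $n$ points in $\mathbb R^3$. In each plane $P$, fix a line that contains the most points of $Y$, and call it the *axis* of $P$. If $P$ contains $s$ points of $Y$, of which $b$ are off the axis, then its *weight* is $w(P)=sb$. At most $w(P)$ pairs of points lie in $P$ but not on its axis.

Let $B$ be a graph on $Y$. We call $P$ *$\delta$-crowded* if at least $\delta w(P)$ lines in $P$, other than the axis, contain both ends of an edge of $B$.

**Lemma 1.** *For every $\delta>0$ there is $\tau_0$ with the following property. If $B$ has maximum degree at most $h$ and $\tau\ge\tau_0$, then the $\delta$-crowded planes of weight at least $\tau$ have total weight $O_\delta(hn+h^2n/\tau)$.*

If $B$ is complete, Beck's theorem makes every plane of positive weight $(c_0/2)$-crowded. There are at most $n^3$ such planes, which takes care of small $\tau$. We obtain the following bound.

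**Corollary 1.** *For every $\tau\ge1$, the planes of weight at least $\tau$ have total weight $O(n^2+n^3/\tau)$.*

A pair of points is *blocked* if its open segment contains another point of the set. Suppose that $B$ contains all blocked pairs, and call the pairs outside $B$ *free*. Two free pairs *cross* if their open segments meet.

**Lemma 2.** *There is an absolute constant $\delta>0$ with the following property. Let $P$ be a plane with $w(P)\ge1/\delta$ that is not $\delta$-crowded. If two points of $Y\cap P$ lie strictly on the same side of the axis, then some free pair crosses at least $\delta w(P)$ free pairs.*

From now on, $\delta$ is this constant. A set of edges is a *fan over a line* $\ell$ if there are at most two vertices off $\ell$ such that every edge of the set, with at most one exception, joins one of them to a vertex on $\ell$.

**Theorem 2.** *Fix $\varepsilon>0$, and suppose that $d=np$ satisfies $d/\ln^2n\to\infty$. Then w.h.p. the following holds for every drawing of $G=G(n,p)$. There are a set $F$ of at most $\varepsilon nd$ edges and a set $\mathcal L$ of $O_\varepsilon(d\ln d)$ lines such that, in each plane, the edges of $G-F$ either number at most $\varepsilon\ln d$ or form a fan over a line of $\mathcal L$.*

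*Proof.* The *type* of a placement of the $n$ vertices lists its collinear triples, coplanar quadruples, blocked pairs, and crossings. It is determined by the signs of $O(n^4)$ polynomials of bounded degree in $3n$ variables. By Warren's bound, there are at most $n^{10n}$ types for large $n$. Whether a placement is a drawing of $G$, and whether the conclusion holds for it, depend only on its type.

W.h.p., $G$ has maximum degree at most $2d$. So fix a placement $X$. It suffices to show that, with probability $1-O(e^{-11nL})$, the conclusion holds if $X$ is a drawing of $G$ and the maximum degree is at most $2d$.

Choose a constant $\theta>0$ with $\theta\le\varepsilon/4$ and $\eta:=2\theta/\delta\le e^{-3/\varepsilon}$, and put $D=\theta/p$. Implicit constants may depend on $\theta$.

*Step 1: Exposing the pairs with many crossings.* We expose pairs of vertices one at a time, in the manner of Kleitman and Winston [19]. First expose all blocked pairs. Then, as long as some unexposed pair crosses at least $D$ unexposed pairs, *test* the first such pair. That is, expose it and, if it is an edge, also expose all unexposed pairs that cross it. Call an exposed pair *forced* if it was not tested.

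If $X$ is a drawing, then all forced pairs are non-edges. The probability of seeing at least $11nL/p$ forced pairs, all of them non-edges, is at most $e^{-11nL}$. So we may assume that there are fewer. Each successful test forces at least $D$ pairs, so at most $11nL/\theta$ tests succeed. By Chernoff's bound, the probability of so few successes in $\lceil100nL/(\theta p)\rceil$ tests is at most $e^{-11nL}$.

We may therefore assume that $O(nL/p)$ pairs are exposed and that $O(nL)$ of them are edges. Condition on this outcome. The unexposed pairs are still independent edges with probability $p$, and each of them crosses fewer than $D$ others.

For a suitable $h=O(L/p)$, at most $\theta n$ vertices are in more than $h$ exposed pairs. Let $Y$ consist of the other vertices, and let $B$ be the graph of exposed pairs in $Y$. Axes and weights refer to $Y$. Put into $F$ all exposed edges and all edges with an end outside $Y$. These are at most $2\theta nd+O(nL)$ edges.

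*Step 2: Crowded planes.* Let
$$\tau_1=\max\{\tau_0(\delta),\,1/\delta,\,16\},\qquad \tau=\max\{\tau_1,\,D/\delta\}=\Theta(1/p).$$
Let $R$ be the set of free pairs that lie on a line with at least three points of $Y$, or in a $\delta$-crowded plane of weight at least $\tau$.

A line with $a\ge3$ points of $Y$ has at most $a-1$ free pairs and at least $\binom{a-1}2$ blocked pairs. So the free pairs on such lines number $O(nL/p)$. Each crowded plane $P$ contributes at most $w(P)+1$ further pairs. Lemma 1 gives
$$|R|=O(hn+h^2n/\tau)=O(nL^2/p).$$
The expected number of edges in $R$ is thus $O(nL^2)=o(nd)$. By Chernoff's bound, there are at most $\theta nd$ of them, except with probability $2^{-\theta nd}\le e^{-11nL}$. Add them to $F$. Now every line, and hence every plane of weight 0, contains at most one edge of $G-F$.

*Step 3: Light planes.* Call $P$ *light* if $0<w(P)<\tau$. A light plane has at most $2w(P)$ free pairs outside $R$. Put $j=\lceil\varepsilon\ln d\rceil$. A *cluster* is a set of $j$ edges that are free pairs outside $R$ and lie in a common light plane.

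For large $n$, no plane of weight below $\tau_1$ contains a cluster. Every other light plane satisfies $2p\,w(P)\le\eta$. Applying Corollary 1 to dyadic ranges of weights gives
$$\sum_{P\text{ light}}w(P)^3=O(n^2\tau^2+n^3\tau)=O(n^3/p).$$
Since $\eta^j\le d^{-3}$, the expected number of clusters is at most
$$\eta^{j-3}\sum_{P\text{ light}}(2p\,w(P))^3=\eta^{j-3}\,O(nd^2)\le n.$$

Disjoint clusters appear independently. As in [17], the probability that there are $u=\lceil11nL\rceil$ pairwise disjoint clusters is therefore at most $n^u/u!\le e^{-11nL}$. Add to $F$ the edges of a maximal family of disjoint clusters. These are at most $uj=o(nd)$ edges. Every light plane now contains at most $\varepsilon\ln d$ edges of $G-F$, and $|F|\le3\theta nd+o(nd)\le\varepsilon nd$.

*Step 4: Fans.* It remains to consider a plane $P$ that has weight at least $\tau$ and is not $\delta$-crowded. No free pair crosses $\delta w(P)\ge D$ free pairs. By Lemma 2, each side of the axis contains at most one point of $Y$. So the axis contains at least $\tau/2-2\ge\tau/4\ge4$ points, and the edges of $G-F$ in $P$ form a fan over it.

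Let $\mathcal L$ consist of all lines with at least $\tau/4$ points of $Y$. Each of them carries $\Omega(1/p^2)$ blocked pairs, so $|\mathcal L|=O(dL)$. This is $O(d\ln d)$ if $d\ge\sqrt n$. If $d<\sqrt n$, the Szemerédi–Trotter theorem gives $|\mathcal L|=O(d^3/n+d)=O(d)$. $\square$

### 2.3 The Plane Cover Number of Almost All Graphs

**Theorem 3.** *Let $d=np$. Suppose that $d/\ln^2n\to\infty$ and that $p\le p_0$ for a constant $p_0<1$. Then w.h.p. the graph $G=G(n,p)$ satisfies*
$$\rho^2_3(G)=(1+o(1))\,\frac{n\,\chi(G)}4=(1+o(1))\,\frac{n^2}{8\log_{1/(1-p)}d}.$$

*Proof.* Put $\alpha_0=2\log_{1/(1-p)}d$. By the theorems of Bollobás [10] and Łuczak [20], w.h.p. $\chi(G)=(1+o(1))n/\alpha_0$. Since this tends to infinity, Theorem 1 gives the upper bound.

For the lower bound, fix a small $\varepsilon>0$. Let $\alpha=\lceil(1+\varepsilon)\alpha_0\rceil$ and $\mu=\alpha p=\Theta(\ln d)$. We need two properties of $G$.

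*(i) W.h.p., in every drawing, each line contains fewer than $\alpha$ vertices.* Collinear vertices induce a forest. The expected number of $\alpha$-sets that span at most $\alpha$ edges is at most
$$\binom n\alpha(1-p)^{\binom\alpha2-\alpha}\sum_{i\le\alpha}\frac{(p\alpha^2/2)^i}{i!}\le\Big(\frac{en}\alpha\cdot(1-p)^{(\alpha-3)/2}\cdot e\alpha p\Big)^\alpha=O(d^{-\varepsilon})^\alpha=o(1).$$

*(ii) W.h.p., every set $A$ of at most $\alpha$ vertices satisfies*
$$\sum_{v\notin A}\max\{0,\ \deg_A(v)-(1+\varepsilon)\mu\}\le n/\ln^2d.$$
Here $\deg_A(v)$ is the number of neighbors of $v$ in $A$. For fixed $A$, the summands $Z_v$ are independent. With $\lambda=\ln(1+\varepsilon)$, we have
$$\mathbb E\,e^{\lambda Z_v}\le1+e^{\varepsilon\mu-(1+\varepsilon)\lambda\mu}\le1+d^{-c}$$
for a constant $c>0$. So the inequality in (ii) fails with probability at most $\exp(nd^{-c}-\lambda n/\ln^2d)$. There are only $\exp(O(n\ln^2d/d))$ sets $A$, and a union bound proves (ii).

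Now take a drawing on $k$ planes, with $F$ and $\mathcal L$ as in Theorem 2. By (i), we may apply (ii) to the set of vertices on each line of $\mathcal L$. A line and a vertex off it lie in only one plane, so each summand in (ii) is needed for at most one fan. Consequently,
$$m\le\varepsilon nd+k\big(2(1+\varepsilon)\mu+1+\varepsilon\ln d\big)+|\mathcal L|\cdot n/\ln^2d.$$
The last term is $o(nd)$, and w.h.p. $m=(1+o(1))nd/2$. We conclude that
$$k\ge(1-O(\varepsilon))\frac{nd}{4\mu}=(1-O(\varepsilon))\frac{n^2}{4\alpha_0}.\qquad\square$$

**Example 1.** Taking $p=1/2$ shows that almost all $n$-vertex graphs have plane cover number $(1+o(1))\,n^2/(8\log_2n)$. If $\ln^2n\ll d\ll n$, the value is $(1+o(1))\,m/(4\ln d)$.

## 3 The Plane Cover Number of Bounded-Degree Graphs

### 3.1 Placing Edges on a Sublinear Number of Planes

A *track layout* partitions the vertices into ordered independent sets, called *tracks*. No two edges between the same two tracks may appear in opposite orders on them. A graph with a layout on $N\ge2$ tracks can be drawn with the tracks on $N$ parallel lines, and hence on $\binom N2$ planes [11, Appendix B]. The construction below lets adjacent vertices share random labels, an idea related to the universal graphs of Alon and Capalbo [2].

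**Theorem 4.** *Every graph of maximum degree $\Delta\ge2$ satisfies $\rho^2_3(G)=O\big(\Delta^7\,n^{1-1/(2\Delta-1)}\big)$.*

*Proof.* Put $x=n^{1/(2\Delta-1)}$. If $x\le2(\Delta^2+1)$, one plane per edge suffices. Otherwise choose a prime $q\in(x/2,x]$, and let
$$M=\big\lceil4(\Delta^3n/q^{2\Delta-1})^{1/2}\big\rceil.$$
Greedily give each vertex $v$ a *name* $y_v\in\{1,\dots,\Delta^2+1\}\subset\mathbb F_q$, so that vertices at distance at most 2 have different names.

Choose a uniform label $\xi_e\in\mathbb F_q$ for every edge $e$ and a uniform $r_v\in\{1,\dots,M\}$ for every vertex $v$, all independently. Then choose $f_v$ uniformly among the polynomials over $\mathbb F_q$ of degree below $\Delta$ that satisfy $f_v(y_w)=\xi_{vw}$ for all neighbors $w$ of $v$.

The *level* of $v$ is $z_v=f_v(0)\in\{0,\dots,q-1\}$. Its *track* is given by $y_v$, $r_v$, the polynomial $f_v-z_v$, and one bit telling whether $z_v<q/2$. The tracks are independent sets, and their number $N$ satisfies
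$$N^2\le\big(2(\Delta^2+1)Mq^{\Delta-1}\big)^2=O(\Delta^7n/q).$$

For an edge $vw$, the equation $f_v(y_w)=f_w(y_v)$ shows that the two tracks determine $z_w-z_v$ modulo $q$. The two bits confine this difference to at most $q$ consecutive integers. So the tracks determine it as an integer.

Order each track by level, breaking ties arbitrarily. Two edges $vw$ and $v'w'$ between the same two tracks can then appear in opposite orders only if
$$y_v=y_{v'},\quad y_w=y_{w'},\quad (f_v,f_w,r_v,r_w)=(f_{v'},f_{w'},r_{v'},r_{w'}).$$
The first two equations imply that the edges are disjoint and that no edge joins them. The two quadruples are therefore independent. Each is uniform on the same $M^2q^{2\Delta-1}$ values, so they agree with probability at most $1/(16\Delta^3n)$.

Each such bad event shares random choices with at most $4(\Delta+1)\Delta m\le4\Delta^3n$ others. By the local lemma, some outcome avoids them all. It gives a track layout, and $\rho^2_3(G)\le N^2$. $\square$

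### 3.2 Counting the Graphs on Few Planes

In the proof of Theorem 2 we could afford to list all types of placements. For cubic graphs this is too expensive. We instead locate the vertices only relative to a random sample of the edges, in the spirit of Clarkson and Shor [13].

**Theorem 5.** *Fix $\Delta\ge2$, and let $1\le k\le n/\ln n$. The number of graphs on $\{1,\dots,n\}$ with $m$ edges, maximum degree at most $\Delta$, and $\rho^2_3\le k$ is at most*
$$(kn+k^3)^n\;k^{(1-1/\Delta)m}\;n^{o(n)}.$$

*Proof.* Take a drawing of such a graph on distinct planes $P_1,\dots,P_k$. Choose coordinates so that the vertices have distinct first coordinates and the first coordinate is not constant on any $P_i$. *Vertical* means that the first coordinate is constant. Let $E_i$ consist of the edges for which $P_i$ is the first plane containing them.

*Step 1: Trapezoids.* Let $S$ be a set of edges and $S_i=S\cap E_i$. From each end of an edge of $S_i$, draw vertical *walls* in $P_i$ in both directions until they hit $S_i$. This divides $P_i$ into $T_i\le3|S_i|+1$ open, possibly unbounded, trapezoids. Each has at most two right neighbors across walls [8, Chapter 6]. We can choose $S$ so that:

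1. $|S|\le3m/L$;
2. summed over all $i$, the edges of $E_i$ cross walls of $P_i$ at most $12m$ times;
3. each trapezoid of $P_i$ meets at most $g=\lceil7L^2\rceil$ edges of $E_i$.

Indeed, sample each edge with probability $1/L$. A sampled edge has four walls, and each of them crosses at most $L$ edges in expectation. By Markov's inequality, each of the first two conditions fails with probability at most $1/3$. There are $O(n^5)$ potential trapezoids, and one that meets more than $g$ edges survives with probability at most $n^{-7}$. So the third condition fails with probability $o(1)$.

Let $Y$ be the set of vertices that are not ends of edges in $S$. Call an edge *ordinary* if both its ends are in $Y$. Each vertex of $Y$ on $P_i$ lies in exactly one trapezoid of $P_i$.

*Step 2: Axes.* Define axes and weights with respect to $Y$, and let $U_i=Y\cap P_i$. If an ordinary edge of $E_i$ lies on the axis of $P_i$, put $W_i=U_i$. Otherwise let $W_i$ consist of the points of $U_i$ off the axis. In both cases, every ordinary edge of $E_i$ has an end in $W_i$.

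In the first case, $P_i$ is the first plane that contains its axis, so these axes are pairwise distinct. If they carry $a_i\ge2$ points, then $\sum a_i^2\le2n^2$ and $|U_i||W_i|\le a_i^2+2w(P_i)$. In the second case, $|U_i||W_i|=w(P_i)$. Corollary 1 with $\tau=n$ gives $\sum_iw(P_i)\le kn+O(n^2)$. Therefore
$$\sum_i|U_i||W_i|=O(n^2).\tag{1}$$

*Step 3: Positions.* Call a point of $\bigcup_iP_i$ *admissible* if it lies in a trapezoid of every $P_i$ that contains it. Its *position* $\pi$ is the list of the trapezoids and axes that contain it. Let $r(\pi)\ge1$ be the number of trapezoids in this list, and let $\Pi$ be the set of positions of admissible points. We claim that
$$\sum_{\pi\in\Pi}r(\pi)=O(kn+k^3).\tag{2}$$
To see this, classify the points by the intersection $Q$ of all covering planes through them.

- If $Q=P_i$, there are at most $2T_i$ positions, each with $r=1$. These contribute $O(n)$ in total.
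- If $Q$ is a line lying in $r_Q$ covering planes, there are $O(\sum_{P_i\supset Q}T_i)$ positions, because trapezoids are convex. Since $\sum_{Q\subset P_i}r_Q\le2k$ for each $i$, the lines contribute $O(k\sum_iT_i)=O(kn)$.
- Each $P_i$ contains at most $k^2$ intersections $Q$ that are points. These contribute at most $k^3$.

*Step 4: The sketch.* The *sketch* of the drawing consists of the following data:

- (a) the vertices outside $Y$ and all edges incident to them;
- (b) the numbers $T_i$, the right neighbors of each trapezoid, the case in the definition of each $W_i$, and the set $\Pi$;
- (c) for each trapezoid, the routes of the ordinary edges that start in it, with one bit per edge naming an end in $W_i$.

A route lists the right neighbors that an edge passes through, at one bit per wall. It does not name the endpoints.

There are only $e^{O(n)}$ sketches. Parts (a) and (b), apart from $\Pi$, consist of $O(n/L)$ integers of size $O(n)$. Part (c) can be written with $O(n)$ bits by condition 2. Finally, the planes, trapezoids, and axes are described by the signs of $K=O(n/L)$ affine functions. The set of sign vectors of these functions determines $\Pi$. By Helly's theorem, a sign vector occurs if and only if every four of its entries occur together. This depends on the signs of $O(K^4)$ polynomials of bounded degree in the $4K$ coefficients. Warren's bound leaves $K^{O(K)}=e^{O(n)}$ possibilities.

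*Step 5: Filling in the endpoints.* Fix a sketch and positions $\pi_v\in\Pi$ for all $v\in Y$, and suppose that some drawing has these data. They determine the sets $U_i$ and $W_i$, and the vertices in each trapezoid. For each ordinary edge $e\in E_i$, they also determine the trapezoids $\sigma_e$ and $\sigma'_e$ of its two ends, where the second end lies in $W_i$. Let $Z$ be the number of graphs consistent with the data. We bound $Z$ in two ways.

First, let the edges choose their ends. Let $m_i$ be the number of ordinary edges in $E_i$, and put $m'=\sum m_i$. By condition 3, summing over these $m_i$ edges gives
$$\sum_e|U_i\cap\sigma_e|\le g|U_i|,\qquad\sum_e|W_i\cap\sigma'_e|\le g|W_i|.$$
We apply the inequality of arithmetic and geometric means within each plane, and then over all $m'$ edges. With (1), this yields
$$Z\le\prod_{i:\,m_i>0}\Big(\frac{g^2|U_i||W_i|}{m_i}\cdot\frac1{m_i}\Big)^{m_i}\le\Big(\frac{O(g^2n^2)}{m'}\cdot\frac k{m'}\Big)^{m'}\le k^m\,n^{o(n)}.$$
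The last step uses $m'=O(n)$ and $(n/m')^{m'}\le e^n$. If $m'=0$, the bound is trivial.

Second, let the vertices choose their edges. The trapezoids of $v$ contain at most $2g\,r(\pi_v)$ ends of edges, and $v$ takes at most $\Delta$ of them. Hence
$$Z\le\prod_v\big(2g\,r(\pi_v)+1\big)^\Delta\le n^{o(n)}\prod_vr(\pi_v)^\Delta.$$

Taking the geometric mean of the two bounds, with weights $1-1/\Delta$ and $1/\Delta$, gives
$$Z\le n^{o(n)}\,k^{(1-1/\Delta)m}\prod_vr(\pi_v).$$
Summing over all positions by (2), and then over all sketches, completes the proof. $\square$

**Theorem 6.** *For fixed $\Delta\ge3$, almost all $\Delta$-regular graphs on $n$ vertices satisfy*
$$\rho^2_3(G)\ge n^{\gamma_\Delta-o(1)},\qquad\text{where}\quad\gamma_\Delta=\min\Big\{1-\frac3{\Delta+1},\ 1-\frac5{\Delta+5}\Big\}.$$
*In particular, almost all cubic graphs need $n^{1/4-o(1)}$ planes.*

*Proof.* When $\Delta n$ is even, there are $n^{\Delta n/2-o(n)}$ labeled $\Delta$-regular graphs [7]. Let $0<\gamma<\gamma_\Delta$. By Theorem 5, at most $n^{cn+o(n)}$ of them can be drawn on $n^\gamma$ planes, where
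$$c=\max\{1+\gamma,\,3\gamma\}+\gamma(\Delta-1)/2<\Delta/2.\qquad\square$$

**Corollary 2.** *There are RAC graphs of maximum degree 3 with $\rho^2_3(G)\ge n^{1/9-o(1)}$.*

*Proof.* Every cubic graph has a RAC drawing with at most one bend per edge [4]. Subdividing each edge once thus gives a RAC graph. Starting from $N$ vertices, we obtain $n=5N/2$ and $m=3N$. Counting also the labels of the subdivision vertices, there are at least $N^{3N-o(N)}$ such graphs. For $0<\gamma<1/9$, Theorem 5 shows that at most $N^{(5+9\gamma)N/2+o(N)}$ of them can be drawn on $n^\gamma$ planes, which is a vanishing fraction. $\square$

## Appendix

## A Weights of Planes: Proofs

The first proof adapts the method of Agarwal and Aronov [1] and of Elekes and Tóth [16], which reduces point–plane incidences to the planar case.

*Proof of Lemma 1.* Let $T$ be the total weight of the planes in question. For $v\in Y$, let $k_v$ be the number of these planes that contain $v$ off their axis. Such a plane $P$ has at most $\sqrt{w(P)}\le w(P)/\sqrt\tau$ points off its axis. Hence $\sum_vk_v\le T/\sqrt\tau$.

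Every line counted in the definition of a crowded plane $P$ contains an edge $vv'$ of $B$ with $v$ off the axis. It thus gives an incidence between one of the at most $h$ lines from $v$ to its neighbors and one of the $k_v$ planes. Different pairs of a line and a plane give different incidences.

The lines and planes through $v$ form a projective plane. The Szemerédi–Trotter theorem and concavity now give
$$\delta T=O\Big(\sum_v\big(h^{2/3}k_v^{2/3}+h+k_v\big)\Big)=O\big(h^{2/3}n^{1/3}\tau^{-1/3}\,T^{2/3}+hn+T/\sqrt\tau\big).$$
If $\tau_0$ is large enough, the last term can be absorbed into the left-hand side. Then $T=O_\delta(h^2n/\tau)$ or $T=O_\delta(hn)$. $\square$

*Proof of Lemma 2.* Let $P$ contain $s$ points of $Y$, of which $b$ are off the axis, and put $w=sb$. We take $\delta$ sufficiently small, so $s\ge\delta^{-1/2}$ is large. The implicit constants below do not depend on $\delta$.

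Suppose first that $b\ge s/100$. By Beck's theorem, at least $c_0w-\delta w-1\ge c_0w/2$ lines spanned in $P$ contain no edge of $B$. So $P$ contains $\Omega(s^2)$ free pairs. By the crossing lemma, they form $\Omega(s^4)$ crossings. One of them therefore crosses $\Omega(s^2)=\Omega(w)$ free pairs.

Now suppose that $b<s/100$, and put $a=s-b$. Consider the $ab$ pairs with exactly one point on the axis. At most $b^2$ of them lie on a line with two points off the axis. The others lie on pairwise distinct lines, so fewer than $\delta w$ of those belong to $B$. Altogether, at most $b^2+\delta w\le ab/50$ of the pairs are not free.

Let $W$ be the set of points on the fuller side of the axis, so $|W|\ge\max\{2,b/2\}$. At most a $1/25$ fraction of the pairs between $W$ and the axis are not free. Choose two points of $W$ and three points on the axis at random. With probability more than $1/2$, all six pairs between them are free.

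In that case two of the six pairs cross. Otherwise, a new point on the other side of the axis would complete a plane drawing of $K_{3,3}$. Each crossing arises from at most $a$ choices, so there are at least
$$\frac1{2a}\binom{|W|}2\binom a3=\Omega(a^2|W|^2)$$
crossings among at most $a|W|$ free pairs. One of these pairs crosses $\Omega(a|W|)=\Omega(w)$ others. $\square$

## B Conclusion and Open Problems

Theorem 3 needs average degree $d\gg\ln^2n$. By Theorem 4, its formula fails for regular graphs of constant degree. Does it hold for all $d\gg\ln n$? In the proof of Theorem 2, the bottleneck is the term $h^2n/\tau$ from Lemma 1.

For cubic graphs, the largest plane cover number lies between $n^{1/4-o(1)}$ and $O(n^{4/5})$. What is the correct exponent? Our lower bounds come from counting, and we know no explicit cubic graphs that need polynomially many planes.

Finally, our methods do not apply to complete graphs. We leave open the question from [11] of determining $\lim_{n\to\infty}\rho^2_3(K_n)/n^2$, if it exists.
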